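# A Short Proof for Differentially Private Submodular Maximization with a Knapsack Constraint

Claude

*Autonomous unpublished manuscript*

## Abstract

Zadicario and Milo (2026) gave a differentially private $(1-1/e)$-approximation for monotone submodular maximization under a knapsack constraint, with additive error polylogarithmic in the size of the ground set. We give a short proof of their theorem, with the same query complexity and a slightly smaller error. The main observation is that a step of the ordinary density-greedy algorithm is already private when Laplace noise is added to each oracle answer, whatever the costs are. No special mechanism for scores of unequal sensitivity is needed, and advanced composition is the only theorem we quote in the proof. The same observation yields their faster $1/2$-approximation and their non-monotone $1/4$-approximation through one common argument.

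## 1. Introduction

Submodular functions model diminishing returns, and maximizing them is a basic task in summarization, feature selection and facility location. When items have prices and the total price is limited, the task is submodular maximization subject to a knapsack constraint (SMK). The objective is often computed from personal data.

**Example 1.1.** A health authority has a budget for new clinics and a public list of sites with different rents. The value of a set of sites is the number of registered patients who live near at least one of them. The chosen sites will be published, and the choice should reveal little about any one patient.

Differential privacy (DP; Dwork et al., 2006) makes this requirement precise. The main result of Zadicario and Milo (2026, Theorem 4.1) is a DP algorithm for monotone SMK with the optimal ratio $1-1/e$. Theirs is the only proof of that result known to us. It combines the two-guess greedy algorithm with the generalized exponential mechanism and a general framework for selecting among private subroutines. We keep the outline of guessing two elements, extending greedily and randomizing the number of runs, and we simplify both the algorithm and its analysis.

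**Monotone.** Our algorithm starts density greedy from a random set of at most two elements, runs it on a noisy value oracle, and keeps the best of a uniformly random number of such trials. Section 5 contains the entire proof.

**Non-monotone.** Section 6 obtains the $1/4$-approximation of Zadicario and Milo from the same greedy step. Their faster monotone guarantee follows from the same calculation. The main theorem does not depend on this section.

*Table 1. Ingredients of the two proofs.*

| Task | Zadicario and Milo (2026) | This paper |
|---|---|---|
| Choosing an element | Per-element sensitivities and penalized pairwise scores, passed to Report Noisy Max, with a separate accuracy theorem | The usual greedy rule; privacy follows by shifting two noise variables (Lemma 5.2) |
| Choosing among guesses | Replicated guesses with correlated dropping; privacy quoted from Cohen et al. (2023) | Independent restarts; privacy proved from one formula (Lemma 5.3) |
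| Approximation ratio | Three probabilistic lemmas on a residual instance | One deterministic lemma (Lemma 5.5) |
| Non-monotone case | Tail bounds for geometric sums and a fractional mapping of costs | Hoeffding's inequality and one density threshold (Section 6) |

## 2. Related Work

**Non-Private Monotone SMK.** Sviridenko (2004), following Khuller et al. (1999), obtained the ratio $1-1/e$ by guessing three elements. Feldman et al. (2023) and Kulik et al. (2021) showed that two suffice. Lemma 5.5 is the argument of Feldman et al. with error terms, using Sviridenko's greedy choice of the guessed elements. Jiang et al. (2026) recently reached $1-1/e$ with $O(n^2)$ queries on $n$ elements, by a longer analysis. Yaroslavtsev et al. (2020) obtained $1/2$ from a single greedy run.

**Non-Private Non-Monotone SMK.** Amanatidis et al. (2020) combined density greedy with random discarding, and Han et al. (2021) improved the resulting ratio to $1/4$. Section 6 follows Han et al., including their balancing of kept and discarded optimal elements.

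**Differentially Private Submodular Maximization.** Gupta et al. (2010) treated decomposable objectives, and Mitrovic et al. (2017) treated objectives of bounded sensitivity. Sadeghi and Fazel (2021) studied knapsack constraints through the multilinear extension. The closest work is Zadicario and Milo (2026), to whom the three results reproved here are due.

**Private Selection.** The generalized exponential mechanism (Raskhodnikova and Smith, 2016) handles scores of unequal sensitivity. Lemma 5.2 replaces it here. Its proof borrows the shift used for the sparse vector technique (Dwork et al., 2009; Dwork and Roth, 2014, Theorem 3.23). To our knowledge, applying that shift to densities is new.

Liu and Talwar (2019) discovered that the best of a geometric number of private trials is private. Papernot and Steinke (2022) analyzed other distributions through generating functions, and Cohen et al. (2023) covered the uniform distribution. Lemma 5.3 is a version of this known principle, which we prove directly by the generating-function method.

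## 3. Preliminaries

**Differential Privacy.** Two datasets are neighbors, written $D\sim D'$, if they differ in at most one record. An algorithm $\mathcal A$ is $(\varepsilon,\delta)$-DP if
$$\Pr[\mathcal A(D)\in\mathcal R]\le e^\varepsilon\Pr[\mathcal A(D')\in\mathcal R]+\delta$$
for all $D\sim D'$ and all measurable $\mathcal R$. It is $\varepsilon$-DP if this holds with $\delta=0$. Post-processing and data-independent mixtures preserve the inequality. Integrating it over the level sets of a measurable function $h$ with values in $[0,H]$ gives
$$\mathbb E\,h(\mathcal A(D))\le e^\varepsilon\,\mathbb E\,h(\mathcal A(D'))+H\delta. \tag{1}$$

**Theorem 3.1** (Advanced composition; Dwork et al., 2010). *For every $\delta\in(0,1)$, the adaptive composition of at most $L$ algorithms, each $\varepsilon_0$-DP, is $\big(\varepsilon_0\sqrt{2L\ln(1/\delta)}+L\varepsilon_0(e^{\varepsilon_0}-1),\ \delta\big)$-DP.*

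**Submodular Functions.** Let $\mathcal N$ be a public ground set of size $n$. We write $S+u$ for $S\cup\{u\}$, $S-u$ for $S\setminus\{u\}$, and $f(u\mid S)$ for $f(S+u)-f(S)$. A function $f$ is *submodular* if $f(u\mid S)\ge f(u\mid S')$ whenever $S\subseteq S'$ and $u\notin S'$. It is *monotone* if all these marginal gains are non-negative.

The objective $f=f_D$ has *sensitivity* $\Delta$ if $|f_D(S)-f_{D'}(S)|\le\Delta$ for all $S$ and all $D\sim D'$. It is accessed through a value oracle.

**Submodular Maximization Subject to a Knapsack Constraint.** The costs $c(u)>0$ and the budget $B$ are public. A set is *feasible* if $c(S)=\sum_{u\in S}c(u)\le B$, and every singleton is assumed feasible. Let $\mathrm{OPT}$ be a feasible set of maximum value. Let $k$ be the largest size of a feasible set, which is also public.

We assume $n\ge2$, $\Delta>0$ and $\delta<1$. If $n=1$, return the element (with probability $1/2$ in the non-monotone case). If $\Delta=0$ or $\delta\ge1$, privacy is automatic and our algorithms can be run without noise.

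**The Noisy Oracle.** A call $\tilde f(S)$ returns $f_D(S)+Z$, where $Z$ is a fresh variable with Laplace density $e^{-|x|/\sigma}/(2\sigma)$. Thus $\Pr[|Z|>\eta]=e^{-\eta/\sigma}$. Translating a vector of independent such variables by $w$ changes its density by a factor of at most $e^{\|w\|_1/\sigma}$. In particular, one call is $(\Delta/\sigma)$-DP.

We use the scale
$$\sigma(L,\varepsilon,\delta)=\frac{4\Delta}{\varepsilon}\sqrt{8L\ln(1/\delta)}\qquad(\varepsilon\le1,\ \delta\le1/2). \tag{2}$$
At this scale, any $L$ adaptive steps that are each $(4\Delta/\sigma)$-DP are together $(\varepsilon,\delta)$-DP. Indeed, with $\varepsilon_0=4\Delta/\sigma\le1$, the first term in Theorem 3.1 equals $\varepsilon/2$ and the second is at most $2L\varepsilon_0^2\le\varepsilon/2$.

## 4. Challenges and Results

### 4.1 Monotone Objective Functions

Zadicario and Milo identify two obstacles to making two-guess greedy private.

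**Scores with Varying Sensitivity.** The density $f(u\mid S)/c(u)$ can have sensitivity $2\Delta/c(u)$. Noise scaled to the cheapest element is too large. Independent noise scaled to each element can cause a privacy loss linear in the number of candidates (Antonova et al., 2025). The noisy oracle avoids both problems, because all the densities in a step share one noisy value of $f(S)$. Raising that value lowers the density of every competitor in proportion to its own sensitivity bound.

**Composition Bottleneck.** Composing over all guesses would make the error polynomial in $n$. Like Zadicario and Milo, we avoid this by randomizing the number of runs. We also draw the guesses at random. The runs are then identically distributed, and the distribution of the winner has a one-line formula.

**Main Results.**

**Theorem 4.1.** *Suppose $f_D:2^{\mathcal N}\to\mathbb R_+$ is monotone and submodular and has sensitivity $\Delta$. For all $\varepsilon,\beta\in(0,1)$ and $\delta>0$, there is an $(\varepsilon,\delta)$-DP algorithm that makes $O(\beta^{-1}n^3k)$ oracle queries in the worst case and always returns a feasible set $S$. With probability at least $1-\beta$,*
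$$f(S)\ge\Big(1-\frac1e\Big)f(\mathrm{OPT})-O\!\left(\frac{\Delta}{\varepsilon}\sqrt{k\log\frac n{\delta\beta}}\,\Big(k\log n+\log\frac1\beta\Big)\right).$$

Since $k\log n+\log(1/\beta)\le k\log(n/\beta)$, this implies the error bound $O\big(\frac{\Delta k^{1.5}}{\varepsilon}\sqrt{\log\frac n{\delta\beta}}\,\log\frac n\beta\big)$ of Zadicario and Milo.

We also recover their other two theorems in the usual range $\varepsilon<1$, $\delta\le1/2$.

**Theorem 4.2.** *Under the hypotheses of Theorem 4.1, with $\delta\le1/2$, there is an $(\varepsilon,\delta)$-DP algorithm that makes $O(nk)$ oracle queries and returns a feasible set $S$. With probability at least $1-\beta$,*
$$f(S)\ge\frac12f(\mathrm{OPT})-O\!\left(\frac{\Delta k^{1.5}}{\varepsilon}\sqrt{\log\frac1\delta}\,\log\frac n\beta\right).$$

### 4.2 Non-Monotone Objective Functions

Without monotonicity, each chosen element is kept with probability $1/2$. There may then be more than $k$ rounds, and chosen elements may have negative gain. We take two remedies from Zadicario and Milo: unusually long runs are charged to $\delta$, and the analysis stops when the relevant gains fall to the noise level.

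**Theorem 4.3.** *Suppose $f_D:2^{\mathcal N}\to\mathbb R_+$ is submodular and has sensitivity $\Delta$. For all $\varepsilon,\beta\in(0,1)$ and $\delta\in(0,1/2]$, there is an $(\varepsilon,\delta)$-DP algorithm that makes $O(nk)$ oracle queries and returns a feasible set $S$. For an event $\mathcal E$ of probability at least $1-\beta$,*
$$\mathbb E[f(S)\mid\mathcal E]\ge\frac14f(\mathrm{OPT})-O\!\left(\frac{\Delta k}{\varepsilon}\sqrt{\Big(k+\log\frac1\delta\Big)\log\frac1\delta}\,\log\frac n\beta\right).$$

## 5. Monotone Objective Functions

This section proves Theorem 4.1, whose three claims are Lemmas 5.1, 5.4 and 5.6. A *seed* is a feasible set of size at most two. There are at most $1+n+\binom n2\le n^2$ seeds.

> **Algorithm 1** (Noisy-Greedy). Input: a seed $Y$ and a noise scale $\sigma$.
>
> 1. Set $S\leftarrow Y$.
> 2. While $C=\{v\notin S: c(S+v)\le B\}$ is nonempty:
>    - Draw $a_0\leftarrow\tilde f(S)$ once, and $a_v\leftarrow\tilde f(S+v)$ for each $v\in C$.
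>    - Add to $S$ the element $v\in C$ that maximizes $(a_v-a_0)/c(v)$.
> 3. Return $S$ together with the *score* $z\leftarrow\tilde f(S)$.

> **Algorithm 2** (Random-Restart-Greedy).
>
> 1. Set $M=\lceil4n^2/\beta\rceil$, $\delta_0=\delta/(3M^2)$ and $\sigma=\sigma(k+1,\varepsilon/3,\delta_0)$.
> 2. Draw $T$ uniformly from $\{1,\dots,M\}$.
> 3. Perform $T$ independent *trials*. Each runs Algorithm 1 from a uniformly random seed.
> 4. Return only the set with the highest score.

**Lemma 5.1.** *Algorithm 2 returns a feasible set and uses $O(\beta^{-1}n^3k)$ queries.*

*Proof.* Every step preserves feasibility. There are at most $M$ trials, each with at most $k(n+1)+1\le3nk$ queries. ∎

### Privacy Analysis

We first treat one greedy step, and then the choice among trials.

**Lemma 5.2.** *Fix sets $X_0,\dots,X_m$ and weights $c_1,\dots,c_m>0$, and draw $a_i\leftarrow\tilde f(X_i)$ for each $i$. Releasing the index $j\ge1$ that maximizes $(a_j-a_0)/c_j$ is $(4\Delta/\sigma)$-DP.*

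*Proof.* Ties have probability zero. Fix $D\sim D'$ and $j$, and take a noise vector for which $j$ wins on $D$. Replace $D$ by $D'$ and, for $i\in\{0,j\}$ only, increase the $i$-th noise variable by
$$\Delta+f_D(X_i)-f_{D'}(X_i)\in[0,2\Delta].$$
Then $a_0$ and $a_j$ rise by exactly $\Delta$, and every other $a_i$ rises by at most $\Delta$. The ratio for $j$ is unchanged and no other ratio increases, so $j$ wins on $D'$.

The translation does not depend on the noise and has $\ell_1$-norm at most $4\Delta$. Hence $\Pr_D[j\text{ wins}]\le e^{4\Delta/\sigma}\Pr_{D'}[j\text{ wins}]$. ∎

**Lemma 5.3.** *Let $\mathcal A$ be $(\varepsilon,\delta)$-DP with $\varepsilon\le1/3$. Suppose it outputs a pair $(S,z)$, where the real score $z$ has no atoms on any dataset. Run $\mathcal A$ independently $T$ times, with $T$ uniform in $\{1,\dots,M\}$. Releasing the set with the highest score is $(3\varepsilon,3M^2\delta)$-DP.*

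*Proof.* Let $G_D(y)=\Pr_D[z>y]$. Among $t$ runs, a given run with score $z$ wins with probability $(1-G_D(z))^{t-1}$. So the released set lies in a family $\mathcal R$ with probability
$$P_D=\mathbb E_{(S,z)\sim\mathcal A(D)}\big[\mathbf 1_{S\in\mathcal R}\,\psi(G_D(z))\big],\qquad\text{where}\quad\psi(x)=\frac1M\sum_{t=1}^Mt(1-x)^{t-1}.$$
On $[0,1]$, the function $\psi$ is nonincreasing, with $0\le\psi\le M$ and $|\psi'|\le M^2$. Also, $x^2\psi(x)$ is nondecreasing. To see this, note that $t\,x^2(1-x)^{t-1}$ is the probability that a coin of bias $x$ shows its second head on toss $t+1$. Thus $Mx^2\psi(x)$ is the probability of at least two heads in $M+1$ tosses.

For $D\sim D'$, privacy of $\mathcal A$ gives $G_D\ge e^{-\varepsilon}G_{D'}-\delta$ pointwise. Therefore
$$\psi(G_D)\le\psi(e^{-\varepsilon}G_{D'})+M^2\delta\le e^{2\varepsilon}\psi(G_{D'})+M^2\delta.$$
Substitute this into $P_D$ and apply (1) to $h(S,z)=\mathbf 1_{S\in\mathcal R}\,\psi(G_{D'}(z))$. Since $e^{2\varepsilon}\le2$, we get
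$$P_D\le e^{2\varepsilon}\big(e^\varepsilon P_{D'}+M\delta\big)+M^2\delta\le e^{3\varepsilon}P_{D'}+3M^2\delta.\qquad∎$$

**Lemma 5.4.** *Algorithm 2 is $(\varepsilon,\delta)$-DP.*

*Proof.* The seed of a trial is independent of the data. Given the seed, the trial is an adaptive composition of at most $k$ steps covered by Lemma 5.2 and one call to $\tilde f$. By (2), it is $(\varepsilon/3,\delta_0)$-DP. Its score includes independent Laplace noise and so has no atoms. Apply Lemma 5.3. ∎

### Utility Analysis

The approximation argument uses only a bound on the oracle errors.

**Lemma 5.5.** *There is a seed $Y$ with the following property. If every oracle answer in a run of Algorithm 1 from $Y$ has error at most $\eta$, then the returned set has value at least $(1-1/e)f(\mathrm{OPT})-4k\eta$.*

*Proof.* Write $O=\mathrm{OPT}$. By monotonicity, it suffices that some set visited by the run has the stated value. If $|O|\le2$, take $Y=O$.

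Otherwise, let $y_1\in O$ maximize $f(y_1\mid\varnothing)$, let $y_2\in O-y_1$ maximize $f(y_2\mid\{y_1\})$, and put $Y=\{y_1,y_2\}$. Let $r$ be a most expensive element of $O\setminus Y$. Submodularity, the choice of $Y$ and $f(\varnothing)\ge0$ give
$$f(O)-f(O-r)\le\tfrac12\big(f(r\mid\varnothing)+f(r\mid\{y_1\})\big)\le\tfrac12f(Y). \tag{3}$$

Put $A=O\setminus(Y+r)$ and $b=c(A)$, and define the gap
$$g(S)=\max\{0,\ f(O-r)-f(S)-2k\eta\}.$$
Suppose the current set $S$ has $c(S\setminus Y)<b$. Then $A\setminus S$ is nonempty. Each $o\in A\setminus S$ is a candidate, because $c(S+o)<c(Y)+b+c(r)=c(O)$. The run therefore adds some element $u$, and the greedy rule gives
$$\frac{f(o\mid S)-2\eta}{c(o)}\le\frac{f(u\mid S)+2\eta}{c(u)}=:\rho\qquad\text{for all }o\in A\setminus S.$$
Since $\rho\ge0$ and $O-r\subseteq S\cup A$,
$$f(O-r)-f(S)\le\sum_{o\in A\setminus S}f(o\mid S)\le b\rho+2k\eta.$$
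Thus $g(S)\le b\rho$, that is, $f(u\mid S)\ge\frac{c(u)}b\,g(S)-2\eta$. Using $1-x\le e^{-x}$, we obtain
$$g(S+u)=\max\{0,\ g(S)-f(u\mid S)\}\le e^{-c(u)/b}\,g(S)+2\eta.$$

Within $k$ steps, the run therefore reaches a first set $S'$ with $c(S'\setminus Y)\ge b$, and $g(S')\le g(Y)/e+2k\eta$. This also holds if $b=0$, since then $S'=Y=O-r$ has gap zero. As $g(Y)\le f(O-r)-f(Y)$, inequality (3) gives
$$f(S')+4k\eta\ \ge\ \Big(1-\frac1e\Big)f(O-r)+\frac{f(Y)}e\ \ge\ \Big(1-\frac1e\Big)f(O)+\frac{3-e}{2e}f(Y).$$
The last term is non-negative. ∎

**Lemma 5.6.** *With probability at least $1-\beta$, the output of Algorithm 2 has value at least*
$$(1-1/e)f(\mathrm{OPT})-4k\sigma\ln(6nk)-2\sigma\ln(2M/\beta).$$

*Proof.* Call a trial *good* if it draws the seed of Lemma 5.5 and all its oracle errors are at most $\eta=\sigma\ln(6nk)$. By a union bound over at most $3nk$ calls, a trial is good with probability at least $q=1/(2n^2)$. The probability that no trial is good is at most
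$$\frac1M\sum_{t=1}^M(1-q)^t\le\frac1{qM}\le\frac\beta2.$$
By another union bound, all scores have error at most $\eta'=\sigma\ln(2M/\beta)$, except with probability $\beta/2$. If neither failure occurs, the output has value at least that of a good trial minus $2\eta'$. Apply Lemma 5.5. ∎

Since $k\le n$ and $\sigma=O\big(\frac\Delta\varepsilon\sqrt{k\log\frac n{\delta\beta}}\big)$, this completes the proof of Theorem 4.1.

**A Faster Algorithm.** Theorem 4.2 needs neither seeds nor restarts. It is the case $p=1$ of the next section.

## 6. Non-Monotone Objective Functions

We prove Theorems 4.2 and 4.3 together. For Theorem 4.2, where $f$ is monotone, set $p=1$ and $L=k$. For Theorem 4.3, set $p=1/2$ and $L=\lceil4k+8\ln(2/\delta)\rceil$. Apart from its selection rule, Algorithm 3 is the corresponding algorithm of Zadicario and Milo.

> **Algorithm 3** (Noisy-Sample-Greedy). Use $\sigma=\sigma(L+1,\varepsilon,\delta/2)$ and start from $S_0=\varnothing$.
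>
> 1. For $i=0,1,\dots$, while $C_i=\{v\notin\{u_1,\dots,u_i\}:c(S_i+v)\le B\}$ is nonempty:
>    - Choose $u_{i+1}\in C_i$ by the rule of Algorithm 1, applied at $S_i$.
>    - Draw $\xi_{i+1}\sim\mathrm{Bernoulli}(p)$. Set $S_{i+1}=S_i+u_{i+1}$ if $\xi_{i+1}=1$, and $S_{i+1}=S_i$ otherwise.
> 2. Let $\mathcal S$ consist of all the sets $S_i$ and all feasible sets $S_i+v$.
> 3. Call $\tilde f$ once on each member of $\mathcal S$, and return the member $S^*$ with the largest answer.

Every queried set lies in $\mathcal S$, and $|\mathcal S|\le(k+1)(n+1)$. If exact values are stored and only the noise is redrawn, the algorithm makes $O(nk)$ oracle queries. It uses at most $n(n+1)+|\mathcal S|\le4n^2$ noise variables.

### Privacy Analysis

**Lemma 6.1.** *Algorithm 3 is $(\varepsilon,\delta)$-DP.*

*Proof.* Draw the coins $\xi_1,\xi_2,\dots$ in advance. If the first $L$ contain at least $k$ ones, the loop has at most $L$ rounds on every dataset. Lemma 5.2 covers each round. With equal weights it also covers the final choice, because $a_0$ then has no effect. By (2), the algorithm is $(\varepsilon,\delta/2)$-DP for each such coin sequence.

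For $p=1$, the coins always have this property. For $p=1/2$, Hoeffding's inequality bounds the probability of failure by $\Pr[\mathrm{Bin}(L,1/2)\le L/4]\le e^{-L/8}\le\delta/2$. Averaging over the coins proves the lemma. ∎

### Utility Analysis

We use one standard fact about non-monotone functions.

**Lemma 6.2** (Buchbinder et al., 2014). *If $h$ is non-negative and submodular, and a random set $R$ contains each element with probability at most $q$, then $\mathbb E\,h(R)\ge(1-q)h(\varnothing)$. No independence is required.*

Draw the $4n^2$ noise variables in advance, and use them in order. Let $\mathcal E$ be the event that all have magnitude at most $\eta=\sigma\ln(4n^2/\beta)$. Then $\Pr[\mathcal E]\ge1-\beta$, and the noise is independent of the coins.

**Lemma 6.3.** *For every fixed noise vector in $\mathcal E$, the expectation over the coins satisfies $\mathbb E f(S^*)\ge\frac p2f(\mathrm{OPT})-(2k+2)\eta$.*

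*Proof.* Write $O=\mathrm{OPT}$ and $F=\max_{X\in\mathcal S}f(X)$, so that $f(S^*)\ge F-2\eta$. Since $\varnothing\in\mathcal S$, we may assume $O\ne\varnothing$. Let $r$ be a most expensive element of $O$, and put
$$A=O-r,\qquad U_i=A\setminus\{u_1,\dots,u_i\},\qquad g_i=f(u_i\mid S_{i-1}).$$
Let $\rho_i$ be the maximum of $0$ and the ratios $(f(o\mid S_i)-2\eta)/c(o)$ for $o\in U_i$. By submodularity, $\rho_i$ is nonincreasing. If $c(S_i)\le c(A)$ and $\rho_i>0$, then $\varnothing\ne U_i\subseteq C_i$. In that case $u_{i+1}$ exists, and the greedy rule gives
$$g_{i+1}+2\eta\ge\rho_i\,c(u_{i+1}). \tag{4}$$

Let $\tau$ be the first $i$ with $\rho_i=0$ or $c(S_i+u_{i+1})>c(A)$. The inequality $c(S_i)\le c(A)$ holds up to and including this index, so the loop cannot end before reaching it. Put $S=S_\tau$. Let $S^+=S+u_{\tau+1}$ if $\rho_\tau>0$, and $S^+=S$ otherwise. Both $S+r$ and $S^+$ belong to $\mathcal S$.

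Let $W=S^+\setminus(S\cap A)$. If $\rho_\tau>0$, then $c(U_\tau)\le c(A)-c(S\cap A)<c(W)$. So whether or not $\rho_\tau$ is zero, (4) gives
$$\sum_{o\in U_\tau}\big(f(o\mid S)-2\eta\big)\le\rho_\tau\,c(U_\tau)\le\rho_\tau\,c(W)\le\sum_{u_i\in W}(g_i+2\eta). \tag{5}$$

Let $I=\{i\le\tau:u_i\in A\}$. Telescoping shows that $\sum_{u_i\in W}g_i=f(S^+)-f(\varnothing)-\sum_{i\in I}\xi_ig_i$. Every element of $A\setminus S$ outside $U_\tau$ is a discarded $u_i$ with $i\in I$, and it satisfies $f(u_i\mid S)\le g_i$. Since $|U_\tau|,|W|\le k$, submodularity and (5) yield
$$f(S\cup O)\le f(S+r)+\sum_{o\in A\setminus S}f(o\mid S)\le2F+4k\eta+\sum_{i\in I}(1-2\xi_i)\,g_i.$$

If $p=1$ and $f$ is monotone, the last sum is non-positive and $f(S\cup O)\ge f(O)$.

If $p=1/2$, the last sum has mean zero, because $\mathbf 1_{i\in I}\,g_i$ is determined before $\xi_i$ is tossed. Each element is chosen at most once, so it lies in $S$ with probability at most $1/2$. Lemma 6.2, applied to $h(X)=f(X\cup O)$, gives $\mathbb Ef(S\cup O)\ge f(O)/2$.

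In both cases $p\,f(O)\le2\,\mathbb EF+4k\eta$, which proves the lemma. ∎

Averaging over the noise vectors in $\mathcal E$ and substituting $\eta=O\big(\frac\Delta\varepsilon\sqrt{L\log\frac1\delta}\,\log\frac n\beta\big)$ proves Theorem 4.3. For $p=1$ the coins are constant, so the bound holds at every point of $\mathcal E$. This proves Theorem 4.2.

## 7. Conclusion

Density greedy can be made private by adding noise to its value oracle, provided that all the densities in a step share one noisy value of the current set. Together with random restarts, this gives the optimal ratio for monotone SMK by a short argument. Our proof keeps the $k^{1.5}$ dependence of the error, which comes from composing $k$ greedy steps. It does not settle the question, raised by Zadicario and Milo, of whether polynomially many queries allow a better dependence on $k$.
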